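# Squeezed states with optimal photon number oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squeezed vacuum states contain photons in pairs, so their photon number distribution oscillates between odd and even numbers. Optical loss ends this oscillation at a finite photon number. We show that the last peak lies at $n\le36$ for the 11.5 dB state of Mehmet et al., and at $n\le124$ for any single-mode squeezed vacuum with 2.5% loss. Here we construct states that oscillate up to any prescribed photon number $N$ without additional squeezing or reduced loss, and we determine the greatest possible depth of the oscillation. Over all quantum states subject to loss $\varepsilon$, it equals $N^{-1/2}(1+2\varepsilon)^{-N}$ up to constant factors. Over mixtures of single-mode Gaussian states with squeezed variance at least $V$, it equals $N^{-1/2}(1+2V)^{-N}$ up to constant factors. A random classical displacement of one squeezed state reaches the latter limit. The work is theoretical.

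## I. INTRODUCTION

Oscillating photon number distributions are a well-known feature of squeezed light [1]. Odd-even oscillations have been reconstructed from homodyne data [2] and from loss-corrected photon counts [3], and they have been detected directly [4]. Mehmet et al. [5] produced a state with 11.5 dB of squeezing, 16.0 dB of anti-squeezing and 4.8% loss. From its variances they inferred an oscillation extending to ten photons and beyond. On the theoretical side, the distributions of Gaussian states and their damping by noise are known [6,7], as are local constraints on the oscillations of classical light [8]. To our knowledge, the best oscillation compatible with a given loss or squeezing level has not been determined.

Let $P(n)$ be the probability of counting $n$ photons, with $P(-1)=0$. We define the signed steps and the *depth* up to $N$ by

$$D(n)=(-1)^n[P(n)-P(n-1)],\qquad \Delta_N=\min_{0\le n\le N}D(n).\tag{1}$$

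The distribution oscillates all the way to $N$ exactly when $\Delta_N>0$. Quadrature variances are normalized to the vacuum. We consider two classes of states, each with a parameter $0<V<1$:

- **Class L** contains all states, of any number of modes, after every counted mode has suffered the loss $\varepsilon=V$. Here $n$ is the total count.
- **Class S** contains all mixtures of single-mode Gaussian states, of any displacement and orientation, that have no quadrature variance below $V$. This is a restriction on the nonclassical depth of Lee [9].

This article proves that in either class, for all $N\ge2$,

$$\boxed{\ \frac{c}{\sqrt N\,(1+2V)^{N}}\ \le\ \sup\Delta_N\ \le\ \frac{C}{\sqrt N\,(1+2V)^{N}}\ }\tag{2}$$

with positive constants that depend only on $V$. In class S, *any* squeezed vacuum with squeezed variance $V$ reaches the lower bound after a suitable random displacement. The constant $c$ then also depends on its anti-squeezing.

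The proof uses a Möbius transformation of the generating function. This tool comes from the statistical theory of recovering distributions from lossy samples [10–12], where Laguerre functions have also been used [13]. Those works bound estimation errors. Here the transformation is used to bound the steps (1) and to construct optimal states.

## II. THEORY

Since Ref. [5], directly measured squeezing has reached 15 dB, at about 2.5% total loss, in a cavity [14], and 12.1 dB in a broadband waveguide [15]. An on-chip level of 18 dB has been inferred [16]. We first show how far the oscillation of a squeezed vacuum can extend, and then how to go further.

We use the generating function $G(z)=\sum_nP(n)z^n$. A state with photon number distribution $p_m$ before the loss has

$$G(z)=\sum_m p_m s^m,\qquad s=\varepsilon+\eta z,\qquad \eta=1-\varepsilon.\tag{3}$$

A Gaussian state with principal variances $V_1,V_2$ and coherent amplitudes $\alpha_1,\alpha_2$ along the principal axes has [6]

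$$G(z)=\prod_{i=1,2}\frac{\exp[-\alpha_i^2y/(1+\nu_iy)]}{\sqrt{1+\nu_iy}},\qquad y=1-z,\qquad \nu_i=\frac{V_i-1}{2}.\tag{4}$$

Below, $c$, $C$ and the constants in $O(\cdot)$ are independent of $N$ and may change from line to line.

### A. Range of the oscillation in squeezed vacuum states

Consider a mixed squeezed vacuum, with $V_1<1$ and $V_1V_2>1$. Equation (4) becomes

$$G=\frac{P(0)}{\sqrt{(1-az)(1+bz)}},\qquad a=\frac{V_2-1}{V_2+1}>b=\frac{1-V_1}{1+V_1}.$$

The coefficients are moments of an arcsine density,

$$P(n)=\frac{P(0)}{\pi}\int_{-b}^{a}\frac{x^n\,dx}{\sqrt{(a-x)(x+b)}}.$$

Hence $D(n)>0$ for odd $n$, while for even $n\ge2$

$$\frac{\pi D(n)}{P(0)}=\int_0^b\frac{x^{n-1}(1+x)\,dx}{\sqrt{(a+x)(b-x)}}-\int_0^a\frac{x^{n-1}(1-x)\,dx}{\sqrt{(a-x)(b+x)}}.\tag{5}$$

The combined integrand is positive for $x<b$ and negative for $x>b$. Therefore $b^{-n}D(n)$ decreases over even $n$, and once a peak is missing none follows.

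Substitute $x=b\xi$ in the first integral and $x=a\xi$ in the second, and use $b+a\xi\le a+b\xi$. The right side of (5) is then at most

$$\int_0^1\frac{\xi^{n-1}\left[b^{n-1/2}(1+b\xi)-a^{n-1/2}(1-a\xi)\right]}{\sqrt{(1-\xi)(a+b\xi)}}\,d\xi .$$

Under the weight $\xi^{n-1}(1-\xi)^{-1/2}$ the mean of $\xi$ is $\xi_n=2n/(2n+1)$. The decreasing factor $(a+b\xi)^{-1/2}$ can only lower this mean. Thus $D(n)\le0$ whenever

$$(b/a)^{n-1/2}\le\frac{1-a\xi_n}{1+b\xi_n}.\tag{6}$$

The state of Ref. [5] has $a=0.95099$ and $b=0.86777$. At $n=38$ the two sides of (6) are 0.0323 and 0.0330, so its last peak lies at $n\le36$.

More pump power does not remove this restriction. A pure state with squeeze parameter $r$ and $\lambda=\tanh r$ has, after loss,

$$a=\frac{\lambda\eta}{1-\lambda\varepsilon}\le\lambda,\qquad b=\frac{\lambda\eta}{1+\lambda\varepsilon}\le\lambda .$$

It follows that $\ln(a/b)\ge2\lambda\varepsilon$ and, by convexity of artanh,

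$$\ln\frac{1+b\xi_n}{1-a\xi_n}\le2\,\mathrm{artanh}(\lambda\xi_n)\le\lambda\ln(4n+1).$$

Condition (6) therefore holds for *every* squeezing strength once

$$(2n-1)\,\varepsilon\ge\ln(4n+1).\tag{7}$$

The last peak lies at $n\le56$ for 4.8% loss and at $n\le124$ for 2.5% loss.

### B. Limits set by loss and by squeezing

Put $R=1+2V$. For a power series $F(z)=\sum_nF_nz^n$ define

$$\tilde F(w)=\frac{F(z(w))}{1-Vw},\qquad z(w)=-\frac{(1+V)w}{1-Vw}.$$

Expanding $(1-Vw)^{-n-1}$ shows that the coefficient of $w^j$ is

$$[w^j]\tilde F=\sum_{n=0}^j u_j(n)(-1)^nF_n,\qquad u_j(n)=\binom jn(1+V)^nV^{j-n}.\tag{8}$$

The weights $u_j(n)$ are positive and sum to $R^j$. The map is triangular, so $\tilde F$ and $F$ determine each other to any given order.

With $\nu=(V-1)/2$ and $\sigma_0=2/(1+V)$, direct substitution gives

$$1-z=\frac{1+w}{1-Vw},\qquad 1+z=\frac{1-Rw}{1-Vw},\qquad s=\frac{V-w}{1-Vw},$$

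$$1+\nu y=\frac{1-w}{\sigma_0(1-Vw)},\qquad \sigma:=\frac{y}{1+\nu y}=\sigma_0\,\frac{1+w}{1-w}.\tag{9}$$

The disk $|w|<1$ corresponds to $|s|<1$ and to $\mathrm{Re}\,\sigma>0$.

In each class, $\tilde G$ is a probability average of simple kernels:

$$\text{L:}\quad\frac{s^m}{1-Vw}\quad(m=0,1,\dots),\qquad\qquad \text{S:}\quad\frac{\sigma_0\,e^{-t\sigma}}{1-w}\quad(t\ge0).\tag{10}$$

For class L this is Eq. (3). For class S, average $(1+\nu y)^{-1}e^{-(\beta_1^2+\beta_2^2)\sigma}$ over independent normal variables $\beta_i$ with means $\alpha_i$ and variances $(V_i-V)/4\ge0$. The result is Eq. (4).

Applying (8) to $F=(1-z)G$ gives

$$S_j:=\sum_nu_j(n)D(n)=[w^j]\,\frac{1+w}{1-Vw}\,\tilde G(w).\tag{11}$$

These numbers are bounded uniformly in $j$ and in the state.

- In class L, $|s|=1$ on the unit circle. Cauchy's formula bounds $|S_j|$ by the circular mean of $2|1-Vw|^{-2}$, which is $2/(1-V^2)$.
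- In class S, the kernel has the Taylor coefficients $\sigma_0e^{-\sigma_0t}L_j(2\sigma_0t)$. The Laguerre polynomials obey $|e^{-x/2}L_j(x)|\le1$ for $x\ge0$ [17]. The coefficients of $(1+w)/(1-Vw)$ are positive and sum to $2/(1-V)$, so $|S_j|\le4/(1-V)$.

Since $R^N\Delta_N\le S_N$, we already have the exponential rate. For any state after loss $\varepsilon$,

$$\Delta_N\le\frac{2}{(1-\varepsilon^2)(1+2\varepsilon)^N}.\tag{12}$$

The factor $N^{-1/2}$ requires a better set of weights. For $j\ge1$ and $k=j-n\ge0$,

$$\frac{u_{j+1}(n)+u_{j-1}(n)}{u_j(n)}=\frac{V(j+1)}{k+1}+\frac{k}{Vj}\ \ge\ \frac{Vj}{k+1}+\frac{k+1}{Vj}-\frac1{Vj}\ \ge\ 2-\frac1{Vj}.$$

Take $j=N-1$. The weights $u_N+u_{N-2}-[2-1/(Vj)]\,u_{N-1}$ are then nonnegative, and their sum is at least $R^{N-2}(R-1)^2$. If $\Delta_N>0$, summing $D(n)$ against them gives

$$4V^2R^{N-2}\Delta_N\le\left(S_N-2S_{N-1}+S_{N-2}\right)+\frac{S_{N-1}}{V(N-1)}.\tag{13}$$

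The last term is $O(1/N)$. The Appendix shows that the second difference is $O(N^{-1/2})$, uniformly over the kernels (10). This proves the upper bound in (2) for both classes.

### C. Squeezed states that reach the limit

The oscillation in Sec. II A ends because the smooth part of $P(n)$ falls too steeply. We now make that part exactly flat and add the alternating part in the most efficient way.

Fix a squeezed vacuum with $V_1=V$ and put $d=(V_2-V_1)/2>0$. Displace it along its squeezed quadrature by the amplitude $\sqrt t$, and call the resulting distribution $P_t(n)$. Because $1+\nu_2y=(1+\nu y)(1+d\sigma)$, its transformed generating function is

$$\tilde G_t=\frac{\sigma_0\,e^{-t\sigma}}{(1-w)\sqrt{1+d\sigma}}.\tag{14}$$

Mixing over $t$ with a density $\mu(t)$ replaces $e^{-t\sigma}$ by the Laplace transform $\hat\mu(\sigma)$. The integral converges uniformly near $w=0$ for all densities used below.

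**Flat part.** The probability density $f(t)=(\pi dt)^{-1/2}e^{-t/d}$ has $\hat f=(1+d\sigma)^{-1/2}$. Define

$$\mu_0(t)=\int_0^tf(t')\,dt'+d\,f(t),\qquad\text{so that}\qquad \hat\mu_0=\frac{\sqrt{1+d\sigma}}{\sigma}.\tag{15}$$

Its derivative is $-d\,f(t)/2t<0$ and its limit at infinity is 1, so $\mu_0\ge1$. By (9) and (14), mixing with $\mu_0$ gives $1/(1+w)$. This is the transform of $1/(1-z)$, the sequence $1,1,1,\dots$

**Alternating part.** The sequence $(-1)^n$ has the transform $1/(1-Rw)$. We match it through order $N$ by

$$H(w)=\frac{1-w^{N+1}-\gamma\,w^{N+1}(1-w^2)^2}{1-Rw},\qquad \gamma=\frac{R^{N+1}-1}{(1-R^{-2})^2}.\tag{16}$$

The numerator vanishes at $w=1/R$ and at $w=1$. Thus $H$ is a real polynomial with $H(1)=0$. Put

$$\hat g(\sigma)=\sigma_0^{-1}(1-w)\sqrt{1+d\sigma}\;H(w),\qquad w=\frac{\sigma-\sigma_0}{\sigma+\sigma_0}.\tag{17}$$

This function is analytic for $\mathrm{Re}\,\sigma\ge0$ and decays there as $|\sigma|^{-3/2}$ or faster. It is therefore the Laplace transform of a real bounded function $g(t)$, obtained by inversion along the imaginary axis. By (14), mixing with $g$ gives $H(w)$.

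The Appendix shows that $\sup|g|\le CR^NN^{-1/2}$. Let $v$ be the reciprocal of this bound and set $\mu=\mu_0+vg$. Then $0\le\mu\le2\mu_0$, and

$$\int_0^\infty\mu(t)P_t(n)\,dt=1+v(-1)^n\qquad(0\le n\le N).\tag{18}$$

**Normalization.** Keep only $t\le T$, where $T\ge1$. For $n\le N$ we have $P_t(n)\le2^NG_t(1/2)$, and Eq. (4) gives $G_t(1/2)\le\frac43e^{-t/2}$. The part of (18) that is removed therefore lies between 0 and $C2^Ne^{-T/2}$.

Choose $T=O(N)$ so that this part is at most $v$. Each step with $1\le n\le N$ has size $2v$ in (18), so it retains at least $v$. The step at $n=0$ satisfies $D(0)\ge D(1)$. The remaining weight is $\int_0^T\mu\,dt\le2(T+d)$. The normalized mixture thus has

$$\Delta_N\ge\frac{v}{2(T+d)}\ge\frac{c}{\sqrt N\,R^N}.\tag{19}$$

This proves (2) for class S. The Appendix gives the corresponding construction for class L, using number states.

Only classical modulation has been added to the squeezed light. As the squeezing grows at fixed loss, $V_1=\varepsilon+\eta e^{-2r}$ tends to $\varepsilon$. The exponential rate of the modulated state then tends to the best rate of *any* quantum state.

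### D. Oscillations from high-bandwidth squeezing

A broadband source such as that of Ref. [5] emits many independently squeezed modes, and their total count also oscillates [18]. This permits a second construction, in which every constant is explicit.

Two equally squeezed modes with loss $\varepsilon$ have the generating function

$$\Gamma(z)=\frac{1-\lambda^2}{1-\lambda^2s^2}.$$

In each run, choose $k$ uniformly from $1,\dots,K$ and send $k$ such pairs of modes to the counter. The geometric series and partial fractions give

$$\sum_{k\ge1}\Gamma^k=\frac{1-\lambda^2}{\lambda^2(1-s^2)}=B\sum_{n\ge0}\left[1+(-1)^nq^{n+1}\right]z^n,\tag{20}$$

$$B=\frac{1-\lambda^2}{2\eta\lambda^2},\qquad q=\frac{1-\varepsilon}{1+\varepsilon}.$$

The omitted terms $k>K$ have nonnegative coefficients. For $n\le N$ their sum is at most $z^{-N}\Gamma^{K+1}/(1-\Gamma)$, for any $0<z<1$. Hence

$$\Delta_N\ge\frac1K\left[B(1+q)\,q^N-\frac{\Gamma(z)^{K+1}}{z^N[1-\Gamma(z)]}\right].\tag{21}$$

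This is positive for a suitable $K=O(N)$, at any nonzero squeezing.

The state of Ref. [5] corresponds to $\varepsilon=0.048$ and $\lambda=0.953$. Then $B=0.05308$, $q=0.90840$ and $\Gamma(0.8)=0.22681$. Evaluating (21) at $z=0.8$ gives:

| $N$ | $K$ | guaranteed depth | range exceeds that of |
|---|---|---|---|
| 40 | 12 | $1.7\times10^{-4}$ | the state of Ref. [5] |
| 60 | 16 | $1.9\times10^{-5}$ | every single-mode squeezed vacuum at 4.8% loss |
| 130 | 30 | $1.0\times10^{-8}$ | every single-mode squeezed vacuum at 2.5% loss |

The ratio $q=0.908$ per photon is close to the ultimate value $1/(1+2\varepsilon)=0.912$. It exceeds the single-mode value $1/(1+2V_1)=0.876$, which is possible because this multimode state lies outside class S.

## III. DISCUSSION

The finite range of the oscillation in a lossy squeezed vacuum is a property of that particular state. With the squeezing and loss of Ref. [5], the oscillation can be extended to any photon number, past the range of the present record source [14]. Equation (2) shows that no other state in the respective class improves on our optimal constructions by more than a constant factor. It also gives the squeezed variance a direct meaning in photon counting: each further photon of range costs a factor $1+2V$ in depth. Conversely, Eq. (12) turns a measured depth into an upper bound on the loss, without any assumption about the state.

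No measurement is reported here, and no new record in squeezing or bandwidth is claimed. We have not optimized the constants in (2), and at small $N$ an unmodulated squeezed vacuum can have the greater depth. Resolving the last step of the $N=60$ example by one standard deviation would take about $2P(60)/D(60)^2\approx2\times10^7$ runs. It would also need a counter that resolves 60 photons within the 4.8% loss budget. The $N=130$ example is too shallow for a realistic experiment. By Eq. (12), an exponential cost at long range is unavoidable at any fixed loss.

## APPENDIX

**Oscillatory integrals.** We use van der Corput's lemma [19]: if a real smooth function satisfies $|\Phi''|\ge\Lambda$ on an interval, then $|\int e^{i\Phi}dx|\le8\Lambda^{-1/2}$ on that interval.

We parametrize the circle $|w|=1$ in two ways, each with conditions on a continuously differentiable amplitude $A$.

1. Put $s=e^{ix}$ with $|x|\le\pi$. Require $A(0)=A(\pm\pi)=0$.
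2. Put $\sigma=i\sigma_0x$ with $x$ real. Require $A(0)=0$, together with $A=O(|x|^{-2})$ and $A'=O(|x|^{-3})$ at infinity.

In both cases, uniformly in real $\tau$,

$$\left|\int A(x)\,e^{i\tau x}\,w(x)^{\pm N}dx\right|\le CN^{-1/2}.\tag{A1}$$

To prove this, write $w=-e^{i\varphi(x)}$ and $\Phi=\tau x\pm N\varphi$. Then $|\Phi''|=N|\varphi''|$ does not depend on $\tau$. We treat $x>0$, the other half being the same. Let $E(x)=\int_{x_0}^xe^{i\Phi}dx'$.

In case 1,

$$\varphi'=\frac{1-V^2}{1-2V\cos x+V^2},$$

so $|\varphi''|\ge c\sin x$. With $x_0=\pi/2$ the lemma gives $|E|\le C(N\sin x)^{-1/2}$.

In case 2, $\varphi=-2\arctan x$, so

$$|\varphi''|=\frac{4x}{(1+x^2)^2}\ge\min(x,x^{-3}).$$

With $x_0=1$ the lemma gives $|E|\le8N^{-1/2}\max(x^{-1/2},x^{3/2})$.

In both cases $AE$ vanishes at the endpoints. Integration by parts bounds the integral by $\int|A'||E|\,dx\le CN^{-1/2}$, which proves (A1).

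**The second difference in Eq. (13).** By (11), it equals

$$[w^N]\,\frac{(1-w)^2(1+w)}{1-Vw}\,\tilde G(w).$$

For each kernel (10) this function is analytic in the disk and continuous on its closure. The coefficient is therefore the circular mean of the function times $w^{-N}$.

For class L use case 1, with $\tau=m$ and

$$A=\frac{(1-w)^2(1+w)}{(1-Vw)^2}\,\varphi'.$$

This amplitude vanishes at $w=\pm1$, that is, at $x=0,\pm\pi$.

For class S use case 2, with $\tau=-\sigma_0t$ and

$$A=\frac{\sigma_0(1-w^2)}{1-Vw}\,\frac{2}{1+x^2}.$$

This amplitude is rational in $x$, vanishes at $x=0$ and decays as $|x|^{-3}$.

Equation (A1) gives $O(N^{-1/2})$ uniformly in $m$ or $t$, and averaging preserves the bound.

**The bound on $g$.** Write $H=H_1-\gamma H_2$ with

$$H_1=\frac{1-w^{N+1}}{1-Rw},\qquad H_2=\frac{w^{N+1}(1-w^2)^2}{1-Rw}.$$

On the unit circle $|1-Rw|\ge2V$. Laplace inversion of (17) reads

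$$g(t)=\frac1{2\pi}\int_{-\infty}^{\infty}(1-w)\sqrt{1+id\sigma_0x}\;H(w)\,e^{i\sigma_0tx}\,dx.$$

Since $|H_1|\le(N+1)|1-w|/2V$ and $|1-w|=2/\sqrt{1+x^2}$, the term $H_1$ contributes $O(N)$.

The term $H_2$ has the form (A1), case 2, with $N+1$ in place of $N$ and

$$A=\frac{(1-w)(1-w^2)^2\sqrt{1+id\sigma_0x}}{1-Rw}.$$

This amplitude vanishes at $x=0$ and obeys $A=O(|x|^{-5/2})$ and $A'=O(|x|^{-7/2})$. Consequently

$$\sup|g|\le C(N+\gamma N^{-1/2})\le CR^NN^{-1/2}.$$

**Optimal states in class L.** With $V=\varepsilon$ and $w=(V-s)/(1-Vs)$, expand

$$(1-Vw)H(w)=\sum_{m\ge0}h_ms^m.$$

The left side is analytic for $|s|\le1$, and the $h_m$ are its real Fourier coefficients on $|s|=1$. The term $H_1$ is bounded there and contributes $O(1)$. The term $H_2$ has the form (A1), case 1, with $\tau=-m$ and $A=(1-Vw)(1-w^2)^2/(1-Rw)$. Hence $\sup_m|h_m|\le CR^NN^{-1/2}$. Let $v$ again be the reciprocal of this bound.

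Give the number state $|m\rangle$ the weight $\eta(1+vh_m)$, which lies in $[0,2\eta]$. We have $\eta\sum_ms^m=1/(1-z)$, and $\sum_mh_ms^m$ has the transform $H$. After the loss, the weights are therefore $1+\eta v(-1)^n$ for $n\le N$.

Now keep only $m\le M$. Evaluating the omitted part of (3) at $z=1/2$ shows that each of these weights decreases by at most $2^{N+2}(1-\eta/2)^{M+1}$. This is at most $\eta v$ for a suitable $M=O(N)$. The total weight is at most $2\eta(M+1)$, so the normalized state has

$$\Delta_N\ge\frac{v}{2(M+1)}\ge\frac{c}{\sqrt N\,R^N}.$$

This completes the proof of Eq. (2).

## References

[1] W. Schleich and J. A. Wheeler, Nature **326**, 574 (1987).

[2] S. Schiller et al., Phys. Rev. Lett. **77**, 2933 (1996).

[3] E. Waks et al., Phys. Rev. Lett. **92**, 113602 (2004).

[4] K. Wakui et al., Sci. Rep. **4**, 4535 (2014).

[5] M. Mehmet, H. Vahlbruch, N. Lastzka, K. Danzmann and R. Schnabel, Phys. Rev. A **81**, 013814 (2010); arXiv:0909.5386.

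[6] V. V. Dodonov, O. V. Man'ko and V. I. Man'ko, Phys. Rev. A **49**, 2993 (1994).

[7] V. V. Dodonov et al., Phys. Lett. A **185**, 231 (1994); arXiv:hep-th/9311160.

[8] R. Simon, M. Selvadoray, Arvind and N. Mukunda, arXiv:quant-ph/9709030.

[9] C. T. Lee, Phys. Rev. A **44**, R2775 (1991).

[10] A. Moitra and M. Saks, arXiv:1302.1515.

[11] Y. Polyanskiy, A. T. Suresh and Y. Wu, arXiv:1702.05574.

[12] A. De, R. O'Donnell and R. Servedio, arXiv:1703.01474.

[13] S. Jana, Y. Polyanskiy and Y. Wu, arXiv:2005.10561.

[14] H. Vahlbruch, M. Mehmet, K. Danzmann and R. Schnabel, Phys. Rev. Lett. **117**, 110801 (2016).

[15] G. Ha et al., arXiv:2603.02744.

[16] T. S. Karnik et al., arXiv:2605.27607.

[17] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Eq. (7.21.3).

[18] C. Zhu and C. M. Caves, Phys. Rev. A **42**, 6794 (1990).

[19] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII, Proposition 2.
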